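\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ARE}{\operatorname{ARE}}

\begin{document}

\begin{center}
{\LARGE\bf A Simpler Power Analysis of the Random Projection\\[4pt]
Two-Sample Test}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We revisit the test of Lopes, Jacob and Wainwright, which compares two
high-dimensional Gaussian means by applying Hotelling's $T^2$ to randomly
projected data. We give short, self-contained proofs of their asymptotic power
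formula and of their two efficiency comparisons. The power formula follows from
one application of the central limit theorem, and it needs no local alternative.
The comparisons follow from the inequality $1/x\geq(2-x)_+$ and Chebyshev's
inequality, with no random matrix theory. The argument also removes two
assumptions from the comparisons and yields the best possible constant.
\end{abstract}

\section{Introduction}

In genomics and brain imaging, two groups must often be compared on more
variables than there are subjects. The basic model consists of independent
observations $X_1,\dots,X_{n_1}\sim N(\mu_1,\Sigma)$ and
$Y_1,\dots,Y_{n_2}\sim N(\mu_2,\Sigma)$ in $\R^p$, with $\Sigma\succ0$ unknown.
The task is to test
\[
\mathbf{H}_0:\mu_1=\mu_2\quad\text{versus}\quad\mathbf{H}_1:\mu_1\neq\mu_2 .
\]
Put $n:=n_1+n_2-2$. Hotelling's test requires $p\leq n$, and Bai and Saranadasa
(BS) \cite{BS} found its asymptotic power when $p$ is proportional to $n$. Chen
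and Qin (CQ) \cite{CQ} and Srivastava and Du (SD) \cite{SD} gave tests that allow
$p>n$. Lopes, Jacob and Wainwright (LJW) \cite{LJW} proposed applying Hotelling's
test after a random projection to dimension $k\leq\min\{n,p\}$. Their Theorem~1
gives the asymptotic power of this test, and their Theorems~2 and~3 give
conditions under which it is more efficient than CQ and SD.

LJW obtain the power formula by quoting \cite[Theorem~2.1]{BS}, together with a
matrix inequality that transfers their local alternative to the projected data.
The BS result rests on a representation of $T^2$ as a ratio of chi-squared
variables, an expansion of the $F$ quantile, and a normal approximation under
local alternatives; see also the survey \cite{HB}. For the analogous $F$-test in
regression, Li, Kim and Wei \cite{LKW} simplified an argument of Steinberger
\cite{St}, again under a local alternative. Consistency of the projected test
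against stronger signals was shown by Srivastava, Li and Ruppert
\cite[Theorem~1(b)]{SLR}. Ouyang et al.\ \cite[Lemma~3.1]{OPXQ} give a
variance-corrected power formula for bounded signals.

Most of the technical work in \cite{LJW} goes into the comparisons, and
especially into a lower bound on the signal that survives projection (their
Proposition~1). The proofs use six lemmas. These draw on Fan's trace inequality,
exponential bounds for Gaussian quadratic forms, bounds on extreme Wishart
eigenvalues, and the Gaussian isoperimetric and Poincar\'e inequalities. The
upper bound in that proposition appears with an improved constant in
\cite[Lemma~3.2]{OPXQ}. The lower bound given there involves
$p\,\lambda_{\max}(\Sigma)$ in place of $\tr(\Sigma)$, which is too weak for the
comparisons.

In this paper, we prove all three theorems and the proposition from scratch. For
the power formula, we keep the chi-squared representation and the central limit
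theorem, as in BS, and streamline the rest. The signal stays inside a single
square, so there is no cross term to estimate and no local condition to verify.
The resulting limit supplies both the critical value and the power. The larger
simplification is in the comparisons, where one second-moment calculation
replaces the six lemmas.

Section~\ref{sec:method} explains the ideas and defines the test.
Section~\ref{sec:main} contains the results, numbered as in \cite{LJW}.
Appendix~\ref{app:facts} proves the two classical facts that we use, and
Appendix~\ref{app:prop} proves the bounds on the projected signal.

\paragraph{Notation.}
Write $\delta:=\mu_1-\mu_2$ and $\theta:=(\delta,\Sigma)$. Let $D_\sigma$ be the
diagonal part of $\Sigma$, and let $R:=D_\sigma^{-1/2}\Sigma D_\sigma^{-1/2}$.
The Euclidean, spectral and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_2$ and
$\|\cdot\|_F$. The standard normal distribution function is $\Phi$. The level
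$\alpha\in(0,1)$ is fixed, and $z_{1-\alpha}:=\Phi^{-1}(1-\alpha)$. We write
$x_+:=\max\{x,0\}$, and $\Rightarrow$ denotes convergence in distribution.

\section{Random projection method}\label{sec:method}

\subsection{Intuition for the proofs}

Once the projection is fixed, the law of the test statistic depends on $\theta$
through one number, the projected signal. That number enters through a single
Gaussian coordinate. Separating this coordinate writes the standardized
statistic as asymptotically normal noise plus a square that is asymptotically
deterministic.

The projected signal depends only on the subspace onto which we project. We may
therefore use an orthonormal basis of that subspace, as in \cite{SLR}, and no
Wishart eigenvalues arise. The signal is then a quadratic form whose
coefficients are the reciprocals $1/\gamma_i$ of the eigenvalues of $\Sigma$
compressed to the subspace. LJW control the mean of such a form by Jensen's
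inequality, and its fluctuations by an assumption on $\lambda_{\min}(\Sigma)$.
We replace $1/\gamma$ by the positive part of its tangent line, $(2-\gamma)_+$.
This minorant gives the same bound on the mean. It is also bounded, so it
controls the fluctuations at no extra cost.

\subsection{Formal testing procedure}

Let $\bar X,\bar Y$ be the sample means, and let $\widehat\Sigma$ be the pooled
sample covariance matrix with divisor $n$. Draw $P_k\in\R^{p\times k}$ with
i.i.d.\ $N(0,1)$ entries, independently of the data. It has rank $k$ almost
surely. The LJW statistic is
\[
T_k^2:=\frac{n_1n_2}{n_1+n_2}\,(\bar X-\bar Y)^\top
P_k(P_k^\top\widehat\Sigma P_k)^{-1}P_k^\top(\bar X-\bar Y).
\]
Define
\[
\Delta_k^2:=\delta^\top P_k(P_k^\top\Sigma P_k)^{-1}P_k^\top\delta,
\qquad \eta:=\frac{n_1n_2}{n_1+n_2}\,\Delta_k^2,
\qquad m:=n-k+1 .
\]
Both $T_k^2$ and $\Delta_k^2$ are unchanged when $P_k$ is multiplied on the right
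by an invertible matrix, so they depend only on its column space. The exact law
of $T_k^2$ is classical \cite[Chapters~3 and~6]{Mu}. Appendix~\ref{app:facts}
recalls the proof.

\begin{lemma}\label{lem:law}
For any fixed $P_k$ of rank $k$, the variable $T_k^2/n$ has the law of
$\big(U+(\sqrt\eta+Z)^2\big)/V$, where $U\sim\chi^2_{k-1}$, $V\sim\chi^2_m$ and
$Z\sim N(0,1)$ are independent.
\end{lemma}

The test rejects $\mathbf{H}_0$ when $T_k^2\geq t_\alpha$. Here $t_\alpha$ is the
$1-\alpha$ quantile of the law of $T_k^2$ when $\eta=0$, which is
$\frac{kn}{m}F_{k,m}$. We write $\beta(\theta;P_k)$ for the rejection probability
given $P_k$.

\section{Main results and their consequences}\label{sec:main}

All parameters may vary with $n$, and limits are taken as $n\to\infty$.
Assumptions keep the labels they have in \cite{LJW}.

\subsection{Asymptotic power function}

\noindent({\bf A1}) $n_1/n\to b\in(0,1)$.

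\smallskip
\noindent({\bf A2}) $k/n\to y\in(0,1)$.

\begin{theorem}\label{thm:power}
Under {\rm({\bf A1})} and {\rm({\bf A2})}, for every sequence of parameters
$\theta$ and every sequence of matrices $P_k$ of rank $k$,
\begin{equation}\label{eq:power}
\beta(\theta;P_k)-\Phi\left(-z_{1-\alpha}
+b(1-b)\sqrt{\frac{1-y}{2y}}\,\Delta_k^2\sqrt n\right)\to0 .
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
Theorem~1 of \cite{LJW} asserts \eqref{eq:power} for almost all Gaussian
sequences $P_k$, under the further assumption ({\bf A0}) that
$\delta^\top\Sigma^{-1}\delta\to0$. It is therefore a special case. Since our
sequences are arbitrary, the convergence is uniform in $\theta$ and $P_k$.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Put $s:=\sqrt{2yn/(1-y)}$ and $h_n:=\eta/s$, and standardize the statistic as
$W_n:=(mT_k^2/n-k)/s$. By Lemma~\ref{lem:law},
\begin{equation}\label{eq:split}
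W_n\stackrel{d}{=}\frac mV\left[\frac{(U-k)-\frac km(V-m)}{s}
+\Big(\sqrt{h_n}+\frac{Z}{\sqrt s}\Big)^2\right].
\end{equation}
The independent variables $U$ and $V$ are sums of i.i.d.\ $\chi_1^2$ variables.
Hence $m/V\to1$ in probability. By the central limit theorem, the first term in
the brackets converges in distribution to $N(0,1)$, because its numerator has
mean $-1$ and variance $2(k-1)+2k^2/m\sim s^2$. Also $Z/\sqrt s\to0$. Slutsky's
lemma now shows that, along any subsequence on which $h_n\to h\in[0,\infty]$,
\begin{equation}\label{eq:limit}
W_n\Rightarrow N(h,1),
\end{equation}
where for $h=\infty$ this means that $W_n\to\infty$ in probability.

The test rejects when $W_n\geq q_n$, where $q_n$ is the $1-\alpha$ quantile of
$W_n$ for $\eta=0$. Applied with $\eta=0$, the limit \eqref{eq:limit} gives
$q_n\to z_{1-\alpha}$. Applied with the given $\eta$, it then gives
$\beta(\theta;P_k)\to\Phi(-z_{1-\alpha}+h)$ whenever $h_n\to h$.

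The term added to $-z_{1-\alpha}$ in \eqref{eq:power} equals
$b(1-b)n\Delta_k^2/s$, which is $(1+o(1))h_n$ by ({\bf A1}). So the two terms of
\eqref{eq:power} have the same limit whenever $h_n$ converges in $[0,\infty]$.
Every subsequence has a further subsequence on which $h_n$ does so, and
\eqref{eq:power} follows.
\end{proof}

\subsection{Asymptotic relative efficiency (ARE)}

The power approximations for CQ and SD have the same form as the one in
\eqref{eq:power}. The terms added to $-z_{1-\alpha}$ are, respectively,
\[
\frac{b(1-b)\,n\|\delta\|^2}{\sqrt2\,\|\Sigma\|_F}
\qquad\text{and}\qquad
\frac{b(1-b)\,n\,\delta^\top D_\sigma^{-1}\delta}{\sqrt2\,\|R\|_F}.
\]
LJW define the ARE as the squared ratio of such a term to the one in
\eqref{eq:power}, so that small values favor the projection test. For their
choice $k=\lfloor n/2\rfloor$, which has $y=1/2$, the definitions read
\begin{equation}\label{eq:are}
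\ARE_{\rm CQ}:=\frac{n}{\|\Sigma\|_F^2}
\left(\frac{\|\delta\|^2}{\Delta_k^2}\right)^2,
\qquad
\ARE_{\rm SD}:=\frac{n}{\|R\|_F^2}
\left(\frac{\delta^\top D_\sigma^{-1}\delta}{\Delta_k^2}\right)^2 .
\end{equation}
The comparisons treat both $P_k$ and $\delta$ as random, under the following
assumption.

\medskip
\noindent({\bf A3}) The law of $\delta$ is orthogonally invariant,
$\P(\delta=0)=0$, and $\delta$ is independent of $P_k$.

\medskip
\noindent Thus $u:=\delta/\|\delta\|$ is uniform on the unit sphere and
independent of $P_k$. The only tool we need is the following standard variance
bound, proved in Appendix~\ref{app:facts}.

\begin{lemma}\label{lem:var}
If $u$ is uniform on the unit sphere of $\R^p$ and $A$ is a fixed symmetric
matrix, then $p\,u^\top Au$ has mean $\tr(A)$ and variance at most
$2\|A\|_F^2$.
\end{lemma}

It yields the next proposition, which is proved in Appendix~\ref{app:prop}.

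\begin{proposition}\label{prop:signal}
Under {\rm({\bf A3})}, for all $1\leq k\leq p$, all $\Sigma\succ0$ and all $t>0$,
\begin{align}
\P\left(\frac{\Delta_k^2}{\|\delta\|^2}<\frac{(1-t)\,k}{\tr(\Sigma)}\right)
&\leq\frac{10}{t^2k},\label{eq:lower}\\
\P\left(\frac{\Delta_k^2}{\|\delta\|^2}>
\frac{(1+t)\,k}{p\,\lambda_{\min}(\Sigma)}\right)
&\leq\frac{2}{t^2k}.\label{eq:upper}
\end{align}
\end{proposition}

\noindent{\bf Remarks.}
Proposition~1 of \cite{LJW} makes two more assumptions: ({\bf A4}) that
$k/p\to a\in[0,1)$, and ({\bf A5}) that
$\tr(\Sigma)/(p\lambda_{\min}(\Sigma))=o(\sqrt k)$. It concludes that these
probabilities tend to zero when $1-t$ is replaced by any $c<(1-\sqrt a)^2$, and
$1+t$ by any $C>(1+\sqrt a)^2/(1-\sqrt a)^2$. This follows from the bounds
above, since $c<1<C$ and ({\bf A5}) forces $k\to\infty$.

\subsection{Power comparison with CQ}

\begin{theorem}\label{thm:cq}
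Assume {\rm({\bf A3})}, and let $k=\lfloor n/2\rfloor\leq p$. Fix $\e_1>0$ and
$c_1>4/\e_1$. If
\begin{equation}\label{eq:cq}
n\geq c_1\,\frac{\tr(\Sigma)^2}{\|\Sigma\|_F^2}
\end{equation}
for all large $n$, then $\P(\ARE_{\rm CQ}\leq\e_1)\to1$.
\end{theorem}

\noindent{\bf Remarks.}
Theorem~2 of \cite{LJW} also assumes ({\bf A4}) and ({\bf A5}), and it requires
$c_1>4/\big(\e_1(1-\sqrt a)^4\big)$. Dropping ({\bf A5}) admits spectra with
arbitrarily fast decay.

\begin{proof}[Proof of Theorem~\ref{thm:cq}]
Choose $t\in(0,1)$ with $4/\big((1-t)^2c_1\big)<\e_1$. By \eqref{eq:lower} and
\eqref{eq:cq}, with probability tending to one,
\[
\ARE_{\rm CQ}\leq\frac{n}{(1-t)^2k^2}\,\frac{\tr(\Sigma)^2}{\|\Sigma\|_F^2}
\leq\frac{n^2}{(1-t)^2k^2c_1}.
\]
The right side is below $\e_1$ for large $n$, because $n/k\to2$.
\end{proof}

\subsection{Power comparison with SD}

\noindent({\bf A6}) $\|D_\sigma^{-1}\|_2/\tr(D_\sigma^{-1})\to0$.

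\begin{theorem}\label{thm:sd}
Assume {\rm({\bf A3})} and {\rm({\bf A6})}, and let
$k=\lfloor n/2\rfloor\leq p$. Fix $\e_1>0$ and $c_1>4/\e_1$. If
\begin{equation}\label{eq:sd}
n\geq c_1\left(\frac{\tr(\Sigma)}{p}\right)^2
\left(\frac{\tr(D_\sigma^{-1})}{\|R\|_F}\right)^2
\end{equation}
for all large $n$, then $\P(\ARE_{\rm SD}\leq\e_1)\to1$.
\end{theorem}

\noindent{\bf Remarks.}
This strengthens Theorem~3 of \cite{LJW} in the same ways as before. LJW
suggested that their constant could be lowered. The factor $(1-\sqrt a)^{-4}$
has indeed disappeared, but the next example shows that $4/\e_1$ cannot be
lowered in either theorem, even under ({\bf A4}) and ({\bf A5}).

\begin{example}
We use the block matrices of \cite[Example~3]{LJW}. Fix $c>0$, and put
$r=\lfloor\sqrt n\rfloor$, $p=rn$ and $\rho=\sqrt{cr/n}$, so that $\rho\to0$. For
large $n$, let $\Sigma=R$ have $r$ diagonal blocks, each equal to
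$(1-\rho)I_n+\rho\mathbf{1}\mathbf{1}^\top$. Then $D_\sigma=I_p$,
$\tr(\Sigma)=p$ and $\lambda_{\min}(\Sigma)\to1$, so ({\bf A4})--({\bf A6})
hold. In both \eqref{eq:cq} and \eqref{eq:sd}, the factor multiplying $c_1$ is
\[
\frac{p^2}{\|\Sigma\|_F^2}=\frac{p}{1+\rho^2(n-1)}\sim\frac nc .
\]
Under ({\bf A3}), Proposition~\ref{prop:signal} gives
$p\Delta_k^2/(k\|\delta\|^2)\to1$ in probability. Hence both ratios in
\eqref{eq:are} tend to $4/c$ in probability. If $c_1<4/\e_1$, any choice of
$c\in(c_1,4/\e_1)$ makes \eqref{eq:cq} and \eqref{eq:sd} hold for large $n$
while both conclusions fail.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
Choose $t\in(0,1)$ with $4(1+t)^2/\big((1-t)^2c_1\big)<\e_1$. Since
$\|D_\sigma^{-1}\|_F^2\leq\|D_\sigma^{-1}\|_2\tr(D_\sigma^{-1})$,
Lemma~\ref{lem:var} and Chebyshev's inequality give
\[
\P\Big(p\,u^\top D_\sigma^{-1}u>(1+t)\tr(D_\sigma^{-1})\Big)
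\leq\frac{2\|D_\sigma^{-1}\|_2}{t^2\tr(D_\sigma^{-1})}\to0 .
\]
Combining this with \eqref{eq:lower} and \eqref{eq:sd}, we find that with
probability tending to one,
\[
\ARE_{\rm SD}\leq\frac{(1+t)^2\,n}{(1-t)^2k^2}
\left(\frac{\tr(\Sigma)\tr(D_\sigma^{-1})}{p\,\|R\|_F}\right)^2
\leq\frac{(1+t)^2n^2}{(1-t)^2k^2c_1}.
\]
The right side is below $\e_1$ for large $n$.
\end{proof}

\section{Conclusion}

The power of the random projection test can be read off from the identity
\eqref{eq:split}, and its efficiency from a bounded minorant of $1/x$. These
arguments recover the three theorems of \cite{LJW} without assumptions
({\bf A0}), ({\bf A4}) and ({\bf A5}), and with the optimal constant in the
comparisons.

\appendix

\section{Two classical facts}\label{app:facts}

\begin{proof}[Proof of Lemma~\ref{lem:law}]
Change the basis of the column space so that $P_k^\top\Sigma P_k=I_k$. Put
\[
\xi:=\sqrt{\frac{n_1n_2}{n_1+n_2}}\,P_k^\top(\bar X-\bar Y),
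\qquad S:=nP_k^\top\widehat\Sigma P_k .
\]
Then $\xi\sim N(\nu,I_k)$ with $\|\nu\|^2=\eta$. Rotating $\nu$ onto the first
axis shows that $\|\xi\|^2\stackrel{d}{=}(\sqrt\eta+Z)^2+U$. By Cochran's
theorem, $S$ is independent of $\xi$ and has the law of $G^\top G$, where $G$ is
an $n\times k$ matrix of i.i.d.\ $N(0,1)$ entries.

Now $T_k^2/n=\|\xi\|^2/V$, where $V:=\|\xi\|^2/(\xi^\top S^{-1}\xi)$. The law of
$S$ is invariant under orthogonal conjugation. So, given $\xi$, the variable $V$
has the law of $1/\big((G^\top G)^{-1}\big)_{11}$. This is the squared distance
from the first column of $G$ to the span of the other $k-1$ columns, which is
$\chi^2_{n-k+1}$. Hence $V\sim\chi^2_m$, independently of $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Write $u=g/\|g\|$ with $g\sim N(0,I_p)$. Since $\|g\|$ is independent of $u$, we
have $p\,u^\top Au=\E[g^\top Ag\mid u]$. Diagonalizing $A$ shows that
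$g^\top Ag$ has mean $\tr(A)$ and variance $2\|A\|_F^2$. Conditional expectation
preserves the mean and does not increase the variance.
\end{proof}

\section{Proof of Proposition~\ref{prop:signal}}\label{app:prop}

Both events are unchanged when $\Sigma$ is rescaled, so assume
$\tr(\Sigma)=p$. Let $\Pi$ be the orthogonal projector onto the column space of
$P_k$. Choose an orthonormal basis $v_1,\dots,v_k$ of this space with
$v_i^\top\Sigma v_j=0$ for $i\neq j$, and put
$\gamma_i:=v_i^\top\Sigma v_i\geq\lambda_{\min}(\Sigma)$. In this basis,
\begin{equation}\label{eq:Q}
Q:=\frac{p\,\Delta_k^2}{\|\delta\|^2}
=p\sum_{i=1}^k\frac{(v_i^\top u)^2}{\gamma_i}.
\end{equation}

\subsection{Proof of the upper bound \eqref{eq:upper}}

Lemma~\ref{lem:var}, applied conditionally on $P_k$, gives
\begin{equation}\label{eq:Pi}
\E\big[(p\,u^\top\Pi u-k)^2\big]\leq2k .
\end{equation}
Since $Q\leq p\,u^\top\Pi u/\lambda_{\min}(\Sigma)$, Chebyshev's inequality
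proves \eqref{eq:upper}.\qed

\subsection{Proof of the lower bound \eqref{eq:lower}}

Define
\[
B:=\sum_{i=1}^k(2-\gamma_i)_+\,v_iv_i^\top,
\qquad M:=\sum_{i=1}^k\gamma_i=\tr(\Sigma\Pi).
\]
Both are functions of $P_k$ alone, since $B$ is the positive part of
$2\Pi-\Pi\Sigma\Pi$. We have $\|B\|_F^2\leq4k$ and $\tr(B)\geq2k-M$. Because
$1/\gamma\geq(2-\gamma)_+$ for $\gamma>0$, equation \eqref{eq:Q} gives
\begin{equation}\label{eq:errors}
Q\geq p\,u^\top Bu\geq
k+\underbrace{\big(p\,u^\top Bu-\tr(B)\big)}_{=:E_1}
-\underbrace{(M-k)}_{=:E_2}.
\end{equation}
By Lemma~\ref{lem:var}, $\E[E_1\mid P_k]=0$ and $\E[E_1^2]\leq8k$.

For $E_2$, let $e_1,\dots,e_p$ be orthonormal eigenvectors of $\Sigma$, with
eigenvalues $\lambda_1,\dots,\lambda_p$. Then $E_2$ is the convex combination
\[
E_2=\sum_{j=1}^p\frac{\lambda_j}{p}\,\big(p\,e_j^\top\Pi e_j-k\big).
\]
By rotation invariance of $P_k$, the law of $e^\top\Pi e$ is the same for every
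unit vector $e$, so it is also the law of $u^\top\Pi u$. Convexity of the square
and \eqref{eq:Pi} therefore give $\E[E_2^2]\leq2k$.

Finally, $\E[E_1E_2]=0$, because $E_2$ is a function of $P_k$. Hence
$\E[(E_1-E_2)^2]\leq10k$. By \eqref{eq:errors} and Chebyshev's inequality,
$\P\big(Q<(1-t)k\big)\leq10/(t^2k)$, which is \eqref{eq:lower}.\qed

\end{document}
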